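\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\MacD}{\mathfrak{P}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\PSYT}{\mathrm{PSYT}_{\geq 0}}
\newcommand{\RSSYT}{\mathrm{RSSYT}_{\geq 0}}

\title[A short construction of the Murnaghan-type representations]{A Short Construction of the Murnaghan-Type Representations of the Positive Elliptic Hall Algebra}
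\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bechtloff Weising's theorem that the stable limits $\Wt_\lambda$ of symmetric vector-valued polynomials are mutually non-isomorphic cyclic modules for the positive elliptic Hall algebra. One short exact sequence produces the vector-valued Macdonald polynomials together with their stability. We also show that every $e_r$-Pieri coefficient of the generalized Macdonald functions is a single product of non-zero factors, which implies cyclicity.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald functions $P_\nu(x;q,t)$ form a basis of the ring $\Lambda_{q,t}$ of symmetric functions over $\mathbb{Q}(q,t)$ and diagonalize the Macdonald operator \cite{Mac}. Schiffmann and Vasserot \cite{SV1,SV2} showed that this operator and the multiplication operators belong to an action of the positive part $\sE^+$ of the elliptic Hall algebra (EHA) of Burban and Schiffmann \cite{BS}. They obtain the action as a limit of the polynomial representations of spherical double affine Hecke algebras (DAHAs).

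Dunkl and Luque \cite{DL} studied DAHA modules $V_\mu$ of polynomials with values in an irreducible Hecke module, and defined vector-valued (vv) Macdonald polynomials in them. Bechtloff Weising \cite{BW} discovered that the spherical parts of these modules have a limit $\Wt_\lambda$ along the shapes $\mu=(n-|\lambda|,\lambda)$, which he called a Murnaghan-type representation. Our purpose is to give a short proof of his main result (see Theorem~\ref{thm:action}, Proposition~\ref{prop:noniso}, and Corollaries~\ref{cor:empty} and~\ref{cor:cyclic}).

\begin{Theorem}[\cite{BW}]\label{thm:A}
For every partition $\lambda$, the space $\Wt_\lambda$ is a graded cyclic $\sE^+$-module. No two of these modules are isomorphic, and $\Wt_\varnothing$ is the standard representation $\Lambda_{q,t}$.
\end{Theorem}

The proof also yields the generalized Macdonald functions of \cite{BW}, with the same normalization. Let $\lambda^{(\infty)}$ be the diagram $\lambda$ with an infinite row placed on top, and let $c(b)$ be the content of a box $b$. Let $\Omega(\lambda)$ be the set of finitely supported labelings $T\colon\lambda^{(\infty)}\to\mathbb{Z}_{\geq0}$ with weakly decreasing rows and strictly decreasing columns.

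\begin{Theorem}[\cite{BW}]\label{thm:B}
The module $\Wt_\lambda$ has an explicit homogeneous basis $(\MacD_T)_{T\in\Omega(\lambda)}$ on which the generators $P_{0,\ell}\in\sE^+$ act by
\begin{equation}\label{eq:eigen}
P_{0,\ell}\,\MacD_T=\Bigl(\sum_{b\in\lambda^{(\infty)}}\bigl(q^{\ell T(b)}-1\bigr)t^{\ell c(b)}\Bigr)\MacD_T .
\end{equation}
The operator $\Delta=P_{0,1}$ has simple spectrum. The elements of $\Omega(\varnothing)$ are the partitions $\nu$, and $\MacD_\nu$ is a non-zero multiple of $P_\nu(x;q^{-1},t)$.
\end{Theorem}

In \cite{BW} each Pieri coefficient is expressed as a sum over periodic tableaux. We obtain a product (see Theorem~\ref{thm:pieri}). Order monomials by declaring
\begin{equation}\label{eq:order}
q^kt^c\prec q^{k'}t^{c'}\quad\text{if $k<k'$, or if $k=k'$ and $c>c'$,}
\end{equation}
and write $\one_I$ for the indicator function of a set $I$ of boxes.

\begin{Theorem}\label{thm:C}
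Let $T\in\Omega(\lambda)$ and $r\geq1$, and put $y_b=q^{T(b)}t^{c(b)}$. Multiplication by the elementary symmetric function $e_r$ is given by
\[
e_r^\bullet\MacD_T=\sum_I t^{\binom r2+\sum_{a\in I}c(a)}
\prod_{\substack{a\in I,\ b\notin I\\ y_a\prec y_b}}\frac{y_a-ty_b}{y_a-y_b}
\prod_{\substack{a\in I,\ b\notin I\\ qy_a\prec y_b}}\frac{y_b-qty_a}{y_b-qy_a}\ \MacD_{T+\one_I},
\]
where $I$ runs over the sets of $r$ boxes with $T+\one_I\in\Omega(\lambda)$. The products are finite, and every coefficient is non-zero.
\end{Theorem}

The proof in \cite{BW} builds the non-symmetric polynomials $F_\tau$ from a Mackey decomposition and a bijection involving affine permutations. Their stability is then proved by computing leading terms, using the Bruhat order and creation operators. Cyclicity comes from showing that the tableau sum for $e_1$ is non-zero, through the limits $q\to\infty$ and $t\to0$.

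We need none of these steps. The connecting map of \cite{BW} removes the last box of the first row. If every corner $b$ of $\mu$ is allowed, the resulting maps form an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow V_\mu\xrightarrow{\ \gamma\ }V_\mu\xrightarrow{\ \Phi\ }\bigoplus_b V_{\mu-b}\longrightarrow0,
\end{equation}
where $\gamma$ is the affine intertwiner, of degree one. The last Cherednik operator has disjoint spectra on the image of $\gamma$ and on the quotient. Hence \eqref{eq:ses} defines the $F_\tau$ by induction on rank and degree, and they are stable by definition. The same induction gives the Hecke action on them. From that action, a classical symmetrization identity evaluates both their symmetrizations and the Pieri coefficients.

Several ingredients are borrowed. The modules, the tableau model, the orientation of the Cherednik operators and the passage from $e_r$ to $\gamma^r$ are those of \cite{BW}. Lemma~\ref{lem:ses} extends \cite[Proposition~3.14]{BW} to all corners; its key relation appears for scalar polynomials in the work of Ion and Wu \cite{IW}. The induction on rank and degree is modeled on the construction of interpolation polynomials by Knop \cite[Theorem~2.2]{Knop} and Sahi \cite{Sahi}. Seminormal forms on periodic tableaux are due to Cherednik \cite{Ch} and Suzuki--Vazirani \cite{SuV}, and column-strict tableaux index spherical vectors in \cite{Su,DG,DL}. Factorized matrix coefficients are familiar from the modules of \cite{FFJMM,GGS}.

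No result of \cite{BW} or \cite{DL} is assumed. We quote Young's seminormal form, the Poincar\'e--Birkhoff--Witt (PBW) theorem for DAHA, the general facts about $\sE^+$ in Section~\ref{sec:eha}, and the identity \eqref{eq:HL}. Macdonald's Pieri rule is used only to identify $\Wt_\varnothing$.

The paper is organized as follows. Section~\ref{sec:defs} fixes conventions. Section~\ref{sec:daha} establishes \eqref{eq:ses} and constructs the $F_\tau$. In Section~\ref{sec:limit} we symmetrize and pass to the limit. Section~\ref{sec:pieri} contains the Pieri rule and its consequences.

\section{Definitions and conventions}\label{sec:defs}

We work over $\FF=\mathbb{Q}(q,t)$ and write $[m]!=\prod_{i=1}^m\frac{1-t^i}{1-t}$. Throughout, $\mu$ is a partition of $n$.

\subsection{Tableaux and weights}

Diagrams are drawn in English notation. The box in row $i$ and column $j$ has content $j-i$. A \emph{corner} of $\mu$ is a box $b$ such that $\mu-b$ is a Young diagram.

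\begin{Definition}
An \emph{ordered labeling} $\tau=(T;b_1,\dots,b_n)$ of $\mu$ consists of a map $T\colon\mu\to\mathbb{Z}_{\geq0}$ and a listing of the boxes of $\mu$. Its \emph{degree} is $|T|=\sum_bT(b)$. Its \emph{weight} is $(y_1,\dots,y_n)$, where $y_b=q^{T(b)}t^{c(b)}$ and $y_i=y_{b_i}$.

We call $\tau$ \emph{standard} if, whenever $b$ is immediately to the right of or below $a$, either $T(a)>T(b)$, or $T(a)=T(b)$ and $a$ is listed before $b$. We write
\begin{itemize}
\item $\PSYT(\mu)$ for the set of standard $\tau$, and $\SYT(\mu)$ for the subset with $T=0$;
\item $\RSSYT(\mu)$ for the set of maps $T$ with weakly decreasing rows and strictly decreasing columns.
\end{itemize}
\end{Definition}

Writing $iq^{T(b_i)}$ in the box $b_i$ gives the periodic tableaux of \cite{BW}. Whenever $\tau$ is given, the symbols $T$, $b_i$, $y_i$ refer to $\tau$. Let $s_i\tau$ be obtained by exchanging $b_i$ and $b_{i+1}$ in the list, let $\tau^-$ be obtained by deleting the box $b_n$, and put
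\[
\Psi\tau=(T+\one_{b_1};b_2,\dots,b_n,b_1).
\]

\begin{Lemma}\label{lem:tab}
\begin{enumerate}
\item[(a)] $\tau$ is standard if and only if $\Psi\tau$ is. Thus $\Psi$ maps $\PSYT(\mu)$ bijectively onto the subset where $T(b_n)>0$.
\item[(b)] If $T(b_n)=0$, then $\tau$ is standard if and only if $b_n$ is a corner and $\tau^-$ is standard.
\item[(c)] If $\tau$ is standard, then $y_i\neq y_{i+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (b) is immediate. For the others, write the integer $i-nT(b_i)$ in $b_i$. Then $\tau$ is standard exactly when these integers increase along rows and down columns, and $\Psi$ lowers all of them by one. This gives (a). If $y_i=y_{i+1}$, two boxes on one diagonal hold consecutive integers, which cannot happen in an increasing filling.
\end{proof}

For distinct monomials $y,z$, put $\omega(y,z)=\frac{y-tz}{y-z}$, so that $\omega(y,z)+\omega(z,y)=1+t$. Using the order \eqref{eq:order}, we factor $\omega=\alpha\beta$ by setting
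\[
\alpha(y,z)=\begin{cases}\omega(y,z),&y\prec z,\\1,&y\succ z,\end{cases}
\qquad
\beta(y,z)=\begin{cases}1,&y\prec z,\\\omega(y,z),&y\succ z.\end{cases}
\]
Both factors are unchanged when $y$ and $z$ are multiplied by $q$. Since $tz\prec z$, the factor $\beta$ never vanishes, while $\alpha(y,z)=0$ exactly when $y=tz$. If the $y_i$ are distinct, we set
\[
\alpha(\tau)=\prod_{i<j}\alpha(y_i,y_j),\qquad\beta(\tau)=\prod_{i<j}\beta(y_i,y_j).
\]

\begin{Lemma}\label{lem:strict}
Let $T\in\RSSYT(\mu)$. The $y_b$ are distinct, and $y_a=ty_b$ if and only if $a$ is immediately to the right of $b$ and $T(a)=T(b)$. Consequently $\tau=(T;b_1,\dots,b_n)$ is standard if and only if $\alpha(\tau)\neq0$.
\end{Lemma}

\begin{proof}
If the contents of two boxes differ by at most one, then one box is weakly northwest of the other. If their labels also agree, they lie in the same row, because columns decrease strictly.
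\end{proof}

We will use the following identity \cite[Chapter~III, (1.4)]{Mac}, valid for distinct $z_1,\dots,z_m$:
\begin{equation}\label{eq:HL}
\sum_{w\in\mathfrak{S}_m}\ \prod_{i<j}\omega\bigl(z_{w(i)},z_{w(j)}\bigr)=[m]!.
\end{equation}

\subsection{Finite Hecke algebra}

The algebra $\sH_n$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-1)(T_i+t)=0$. Let $\epsilon\in\sH_n$ be the non-zero idempotent with $T_i\epsilon=\epsilon T_i=\epsilon$. In any module it projects onto the vectors fixed by all $T_i$.

We recall Young's seminormal form \cite{Hoe}, \cite[Chapter~3]{Mathas}. The irreducible module $S_\mu$ has a basis $(e_\tau)_{\tau\in\SYT(\mu)}$ such that
\begin{equation}\label{eq:young}
(T_i+t)e_\tau=\beta(y_i,y_{i+1})\bigl(\alpha(y_i,y_{i+1})\,e_\tau+\alpha(y_{i+1},y_i)\,e_{s_i\tau}\bigr).
\end{equation}
Here and below, a vector indexed by a non-standard ordered labeling is zero. The Jucys--Murphy elements $\overline\theta_1=1$, $\overline\theta_{i+1}=tT_i^{-1}\overline\theta_iT_i^{-1}$ act by $\overline\theta_ie_\tau=t^{c(b_i)}e_\tau$.

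For a corner $b$, define $\mathfrak{q}_b\colon S_\mu\to S_{\mu-b}$ by $\mathfrak{q}_be_\tau=e_{\tau^-}$ if $b_n=b$, and $\mathfrak{q}_be_\tau=0$ otherwise. By the formulas above, these maps form an $\sH_{n-1}$-isomorphism $S_\mu\cong\bigoplus_bS_{\mu-b}$, and $\mathfrak{q}_b\overline\theta_n=t^{c(b)}\mathfrak{q}_b$.

\subsection{Affine and positive double affine Hecke algebras}

\begin{Definition}
The affine Hecke algebra $\sA_n$ is generated by $\sH_n$ and commuting invertible elements $\theta_1,\dots,\theta_n$, with
\[
\theta_{i+1}=tT_i^{-1}\theta_iT_i^{-1},\qquad T_i\theta_j=\theta_jT_i\quad(j\neq i,i+1).
\]
Put $C=T_{n-1}\cdots T_1$ and $\pi=\pi_n=t^{n-1}\theta_1C^{-1}$. The positive DAHA $\sD_n$ is generated by $\sA_n$ and commuting elements $X_1,\dots,X_n$ of degree one. These satisfy the two displayed relations with $X$ in place of $\theta$, together with
\[
\pi X_i=X_{i+1}\pi\quad(i<n),\qquad\pi X_n=qX_1\pi .
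\]
\end{Definition}

Note that $\theta_1=t^{1-n}\pi C$ and $\theta_n=T_{n-1}^{-1}\cdots T_1^{-1}\pi$. For $f\in\FF[X_1,\dots,X_n]$, put $\partial_if=(f-s_if)/(X_i-X_{i+1})$. The defining relations give the usual Bernstein relations
\begin{equation}\label{eq:bern}
T_if=(s_if)T_i+(1-t)X_i\,\partial_if,\qquad
T_i^{-1}f=(s_if)T_i^{-1}+(t^{-1}-1)X_{i+1}\,\partial_if .
\end{equation}
They also hold with $\theta$ in place of $X$. Hence $\varphi_i=T_i(\theta_i-\theta_{i+1})-(1-t)\theta_i$ satisfies $\varphi_i\theta_j=\theta_{s_i(j)}\varphi_i$. Say that a vector $v$, possibly zero, \emph{has weight} $y$ if $\theta_jv=y_jv$ for all $j$. When $y_i\ne y_{i+1}$, it follows that
\begin{equation}\label{eq:intertw}
\bigl(T_i+t-\omega(y_i,y_{i+1})\bigr)v=(y_i-y_{i+1})^{-1}\varphi_iv\quad\text{has weight }s_iy .
\end{equation}
The affine intertwiner is
\[
\gamma=\gamma_n=T_{n-1}^{-1}\cdots T_1^{-1}X_1=t^{1-n}X_nC .
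\]
It is $t^{1-n}$ times the element called $\gamma_n$ in \cite{BW}. Its relations are well known, and we check them in our conventions.

\begin{Lemma}\label{lem:gamma}
We have
\[
T_i\gamma=\gamma T_{i+1}\ \ (i\leq n-2),\qquad T_{n-1}\gamma^2=\gamma^2T_1,\qquad
\theta_i\gamma=\gamma\theta_{i+1}\ \ (i<n),\qquad\theta_n\gamma=q\gamma\theta_1 .
\]
\end{Lemma}

\begin{proof}
The braid relations give $T_iC=CT_{i+1}$ for $i\leq n-2$. This proves the first relation. It also gives $\pi T_i=T_{i+1}\pi$, and hence
\[
T_{n-1}^{-1}C^2=C^2T_1^{-1},\qquad CT_1^{-1}\pi=\pi T_{n-1}^{-1}C .
\]
Since $CX_n=tX_{n-1}T_{n-1}^{-2}C$, we get $\gamma^2=t^{3-2n}X_{n-1}X_nT_{n-1}^{-2}C^2$, and the second relation follows. Likewise
\[
\theta_1\gamma=t^{3-2n}X_n\pi T_{n-1}^{-2}C^2=t^{3-2n}X_nCT_1^{-1}\pi CT_1^{-1}=\gamma\theta_2,
\]
and the first relation extends this to all $i<n$. The last relation follows from $\pi X_n=qX_1\pi$ and the two expressions for $\gamma$.
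\end{proof}

\subsection{Elliptic Hall algebra}\label{sec:eha}

The elliptic Hall algebra, with trivial central charges, has generators $P_{r,\ell}$ for $(r,\ell)\in\mathbb{Z}^2\setminus\{0\}$. Let $\sE^+$, $\sE^{>}$ and $\sE^0$ be the subalgebras generated by those with $r\geq0$, $r\geq1$ and $r=0$, respectively. We grade $\sE^+$ by $\deg P_{r,\ell}=r$ and scale the generators as in \cite{BW}. The following facts are collected in \cite[Sections~1.1--1.3]{SV2}.

\begin{Theorem}[\cite{BS,SV1}]\label{thm:SV}
\begin{enumerate}
\item[(a)] The algebra $\sE^>$ is generated by the $P_{1,k}$, and $[P_{0,\ell},P_{1,k}]$ is a non-zero multiple of $P_{1,k+\ell}$. The algebra $\sE^0$ is the polynomial ring on the $P_{0,\ell}$, and multiplication $\sE^>\otimes\sE^0\to\sE^+$ is bijective.
\item[(b)] For each $n\geq1$ there is a graded homomorphism $\sE^+\to\epsilon\sD_n\epsilon$ with
\[
P_{r,0}\mapsto q^r(X_1^r+\dots+X_n^r)\epsilon,\qquad P_{0,\ell}\mapsto(\theta_1^\ell+\dots+\theta_n^\ell)\epsilon .
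\]
\end{enumerate}
\end{Theorem}

The Cherednik elements of \cite{SV1} are oriented oppositely to the $\theta_i$. This affects (b) only through the scaling: in either orientation, their $r$-th elementary symmetric polynomial times $\epsilon$ is a multiple of $\epsilon\pi^r\epsilon$, by the computation in Lemma~\ref{lem:er}.

By (a), $\sE^+$ is generated by $P_{1,0}$ and the $P_{0,\ell}$, and it is the semidirect product of $\sE^>$ with the commuting derivations $[P_{0,\ell},-]$. So for any scalars $a_\ell$ there is a graded automorphism of $\sE^+$ given by
\begin{equation}\label{eq:shift}
P_{0,\ell}\mapsto P_{0,\ell}-a_\ell,\qquad x\mapsto x\quad(x\in\sE^>).
\end{equation}
In the \emph{standard representation} $\Lambda_{q,t}$ \cite[Section~1.4]{SV2}, the element $P_{r,0}$ multiplies by $q^rp_r$, and $P_{0,\ell}$ acts on $P_\nu(x;q^{-1},t)=P_\nu(x;q,t^{-1})$ with eigenvalue $\sum_i(q^{\ell\nu_i}-1)t^{\ell(i-1)}$.

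\section{DAHA modules attached to Young diagrams}\label{sec:daha}

\subsection{The modules $V_\mu$ and their connecting maps}

Make $S_\mu$ an $\sA_n$-module by letting $\theta_i$ act as $\overline\theta_i$, and put $V_\mu=\sD_n\otimes_{\sA_n}S_\mu$. We also set $V_\varnothing=\FF$. By the PBW theorem \cite[Theorem~3.2.1]{Ch}, the monomials in the $X_i$ form a basis of $\sD_n$ as a right $\sA_n$-module. Thus $V_\mu=\FF[X_1,\dots,X_n]\otimes S_\mu$, and
\[
\pi(f\otimes v)=f(X_2,\dots,X_n,qX_1)\otimes t^{n-1}T_1^{-1}\cdots T_{n-1}^{-1}v .
\]

\begin{Definition}
For a corner $b$ of $\mu$, define $\Phi_b\colon V_\mu\to V_{\mu-b}$ by $\Phi_b(f\otimes v)=f|_{X_n=0}\otimes\mathfrak{q}_bv$. Put $\Phi=(\Phi_b)_b\colon V_\mu\to\bigoplus_bV_{\mu-b}$.
\end{Definition}

\begin{Lemma}\label{lem:ses}
For $n\geq1$ the sequence \eqref{eq:ses} is exact. The map $\Phi_b$ commutes with $T_i$ for $i\leq n-2$, and with $X_i$ and $\theta_i$ for $i\leq n-1$. Moreover $\Phi_b\theta_n=t^{c(b)}\Phi_b$.
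\end{Lemma}

\begin{proof}
The map $\Phi$ is surjective with kernel $X_nV_\mu$, and $\gamma=t^{1-n}X_nC$ is injective with image $X_nV_\mu$. The claim about $X_i$ is clear, and the claim about $T_i$ follows from \eqref{eq:bern}.

Let $n\geq2$. The first relation in \eqref{eq:bern} and $\pi X_{n-1}=X_n\pi$ give
\[
\pi_nT_{n-1}(f\otimes v)\equiv f(X_2,\dots,X_{n-1},qX_1,X_n)\otimes t^{n-1}T_1^{-1}\cdots T_{n-2}^{-1}v\pmod{X_nV_\mu}.
\]
Therefore $\Phi_b\pi_nT_{n-1}=t\pi_{n-1}\Phi_b$. So $\Phi_b$ commutes with $\theta_1=t^{1-n}\pi_nT_{n-1}\cdots T_1$, and hence with $\theta_2,\dots,\theta_{n-1}$.

By the second relation in \eqref{eq:bern}, $T_i^{-1}$ maps the coset $f\otimes v+X_iV_\mu$ into $s_if\otimes T_i^{-1}v+X_{i+1}V_\mu$. Applying this for $i=1,\dots,n-1$ in turn, we find
\[
\theta_n(f\otimes v)=T_{n-1}^{-1}\cdots T_1^{-1}\pi(f\otimes v)\equiv f(X_1,\dots,X_{n-1},qX_n)\otimes\overline\theta_nv\pmod{X_nV_\mu}.
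\]
This proves the last claim.
\end{proof}

\subsection{Non-symmetric vv Macdonald polynomials}

Parts (a) and (b) of Lemma~\ref{lem:tab} split $\PSYT(\mu)$ in the same way that \eqref{eq:ses} splits $V_\mu$. This gives a basis.

\begin{Proposition}\label{prop:basis}
The modules $V_\mu$ have bases $(F_\tau)_{\tau\in\PSYT(\mu)}$, with $F_\varnothing=1$, such that $F_\tau$ has the degree and weight of $\tau$ and
\begin{equation}\label{eq:rec}
\gamma F_\tau=t^{c(b_1)}F_{\Psi\tau},\qquad
\Phi F_\tau=\begin{cases}F_{\tau^-}\in V_{\mu-b_n},&T(b_n)=0,\\0,&T(b_n)>0.\end{cases}
\end{equation}
Furthermore, $\Phi$ is injective on the sum $V_\mu^\circ$ of the generalized $\theta_n$-eigenspaces whose eigenvalue is a power of $t$.
\end{Proposition}

\begin{proof}
We treat the finite-dimensional degree $d$ part of $V_\mu$ by induction on $n+d$. For $\sigma$ of degree $d-1$, define $F_{\Psi\sigma}$ by the first formula in \eqref{eq:rec}. By Lemmas~\ref{lem:tab}(a) and~\ref{lem:ses}, this defines the $F_\tau$ with $T(b_n)>0$, and they form a basis of $\ker\Phi$. They have the right weights by Lemma~\ref{lem:gamma}.

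In particular, every eigenvalue of $\theta_n$ on $\ker\Phi$ contains a positive power of $q$. On the quotient $\bigoplus_bV_{\mu-b}$ its eigenvalues are the $t^{c(b)}$. Hence $\Phi$ maps $V_\mu^\circ$ isomorphically onto the quotient. For $T(b_n)=0$, let $F_\tau\in V_\mu^\circ$ be the preimage of $F_{\tau^-}$. These vectors form a basis of $V_\mu^\circ$ by Lemma~\ref{lem:tab}(b). Since all $\theta_i$ preserve $V_\mu^\circ$, they have the right weights by Lemma~\ref{lem:ses}.
\end{proof}

Young's formula \eqref{eq:young} continues to hold in every degree.

\begin{Proposition}\label{prop:hecke}
For $\tau\in\PSYT(\mu)$ and $1\leq i<n$,
\begin{equation}\label{eq:hecke}
(T_i+t)F_\tau=\beta(y_i,y_{i+1})\bigl(\alpha(y_i,y_{i+1})\,F_\tau+\alpha(y_{i+1},y_i)\,F_{s_i\tau}\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Let $D_i(\tau)$ be the left side minus the right side. It has weight $s_iy$, by Lemma~\ref{lem:tab}(c) and \eqref{eq:intertw}. We show that it vanishes by induction on $n+|T|$, using \eqref{eq:rec} and Lemmas~\ref{lem:tab}, \ref{lem:gamma} and~\ref{lem:ses}.

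First let $i\leq n-2$. If $T(b_n)>0$, then $\tau=\Psi\sigma$ and $s_i\tau=\Psi s_{i+1}\sigma$, so $D_i(\tau)=t^{-c(b_n)}\gamma D_{i+1}(\sigma)=0$. If $T(b_n)=0$, then $D_i(\tau)\in V_\mu^\circ$ and $\Phi D_i(\tau)=D_i(\tau^-)=0$, so again $D_i(\tau)=0$.

Now let $i=n-1$. Write $a=b_{n-1}$, $b=b_n$, $s=s_{n-1}$ and $D=D_{n-1}(\tau)$.

\emph{Case 1: $T(a)>0$ and $T(b)>0$.} Here $\tau=\Psi^2\sigma$ and $s\tau=\Psi^2s_1\sigma$. Since $\alpha$ and $\beta$ are invariant under scaling by $q$, we get $D=t^{-c(a)-c(b)}\gamma^2D_1(\sigma)=0$.

\emph{Case 2: $T(a)=T(b)=0$.} The weight of $D$ shows that $D\in V_\mu^\circ$ and $\Phi D\in\bigoplus_{b'}V_{\mu-b'}^\circ$. So it suffices to show that $D$ lies in the kernel $N=X_{n-1}V_\mu+X_nV_\mu$ of $\Phi\circ\Phi$. Write $F_{\tau^{--}}=\sum_\sigma f_\sigma\otimes e_\sigma$ with $f_\sigma\in\FF[X_1,\dots,X_{n-2}]$. By \eqref{eq:rec},
\[
F_\tau\equiv\sum_\sigma f_\sigma\otimes e_{(\sigma,a,b)},\qquad F_{s\tau}\equiv\sum_\sigma f_\sigma\otimes e_{(\sigma,b,a)}\pmod N,
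\]
where the indicated boxes are appended to the list $\sigma$. (If $a$ is not a corner of $\mu$, both sides of the second congruence are zero.) The operator $T_{n-1}$ preserves $N$ and commutes with each $f_\sigma$. Hence \eqref{eq:young} gives $D\in N$.

\emph{Case 3: exactly one of $T(a)$, $T(b)$ is zero.} Both $\tau$ and $s\tau$ are standard, and we treat them together. We may thus assume $T(a)=0<T(b)$, so that $y_a\prec y_b$, $D\in V_\mu^\circ$ and $\tau=\Psi\sigma$. From $T_{n-1}\gamma_n=\gamma_{n-1}$ we obtain
\[
\Phi T_{n-1}F_\tau=t^{-c(b)}\gamma_{n-1}\Phi F_\sigma=F_{\Psi(\sigma^-)}=\Phi F_{s\tau}.
\]
As $\Phi F_\tau=0$, this gives $\Phi D=0$ and so $D=0$. That is, $(T_{n-1}+t)F_\tau=\omega(y_a,y_b)F_\tau+F_{s\tau}$. Apply $T_{n-1}+t$, whose square is $(1+t)(T_{n-1}+t)$. The result is
\[
(T_{n-1}+t)F_{s\tau}=\omega(y_b,y_a)\bigl(F_{s\tau}+\omega(y_a,y_b)F_\tau\bigr),
\]
which is \eqref{eq:hecke} for $s\tau$.
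\end{proof}

\begin{Remark}
In degree zero, \eqref{eq:rec} gives $F_\tau=1\otimes e_\tau$. Since $\gamma=X_n\pi^{-1}\theta_1$, the two propositions give the Knop--Sahi relations
\[
F_{\Psi\tau}=q^{T(b_1)}X_n\pi^{-1}F_\tau,\qquad
F_{s_i\tau}=\bigl(T_i+t-\omega(y_i,y_{i+1})\bigr)F_\tau\quad(y_i\prec y_{i+1}).
\]
These compute every $F_\tau$ explicitly from degree zero: move the last box with a positive label to the end of the list, apply $\Psi^{-1}$, and repeat. They are the relations of \cite[Proposition~3.2]{BW}, so our $F_\tau$ coincide with those defined there.
\end{Remark}

\section{Positive EHA representations attached to Young diagrams}\label{sec:limit}

\subsection{The spherical modules $W_\mu$}

\begin{Definition}
Put $W_\mu=\epsilon V_\mu$. For $T\in\RSSYT(\mu)$, the \emph{symmetric vv Macdonald polynomial} is
\[
P_T=\sum_{\tau=(T;b_1,\dots,b_n)}\alpha(\tau)F_\tau .
\]
\end{Definition}

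By Lemma~\ref{lem:strict}, we may sum either over the standard listings or over all $n!$ listings. The listing with $y_1\succ\dots\succ y_n$ has $\alpha(\tau)=1$, so it is standard and $P_T\neq0$. This is the normalization of \cite[Definition~4.4]{BW}.

\begin{Proposition}\label{prop:sym}
The $P_T$, $T\in\RSSYT(\mu)$, form a basis of $W_\mu$, and $\sum_i\theta_i^\ell$ acts on $P_T$ by $\sum_by_b^\ell$. For $\tau\in\PSYT(\mu)$,
\begin{equation}\label{eq:sym}
\epsilon F_\tau=\begin{cases}\beta(\tau)P_T/[n]!,&T\in\RSSYT(\mu),\\0,&\text{otherwise.}\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
Fix $T$. Its standard listings are the linear extensions of a partial order on the boxes, so any two are joined by moves $s_i$ through standard listings. If $\tau$ and $s_i\tau$ are standard, the large bracket in \eqref{eq:hecke} is the same for both. Applying $\epsilon$ gives
\begin{equation}\label{eq:ratio}
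\beta(y_{i+1},y_i)\,\epsilon F_\tau=\beta(y_i,y_{i+1})\,\epsilon F_{s_i\tau}.
\end{equation}

Suppose $T\notin\RSSYT(\mu)$. Since $T$ decreases weakly along rows and columns, the listing $\tau$ that reads the columns from left to right, each from top to bottom, is standard. For some $i$ the box $b_{i+1}$ is immediately below $b_i$ and has the same label. Then $y_i=ty_{i+1}$ and $s_i\tau$ is not standard, so $(T_i+t)F_\tau=0$. Thus $\epsilon F_\tau=0$, and \eqref{eq:ratio} extends this to all listings.

Suppose $T\in\RSSYT(\mu)$. Group the terms of $P_T$ in pairs $\{\tau,s_i\tau\}$. By \eqref{eq:hecke}, the sum of each pair lies in the image of $T_i+t$, so $T_i$ fixes it. Hence $\epsilon P_T=P_T$. By \eqref{eq:ratio}, the vector $v=\epsilon F_\tau/\beta(\tau)$ does not depend on the standard listing $\tau$. Now $\alpha\beta=\omega$ and \eqref{eq:HL} give
\[
P_T=\epsilon P_T=\sum_\tau\alpha(\tau)\beta(\tau)\,v=[n]!\,v .
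\]
This proves \eqref{eq:sym}, so the $P_T$ span $W_\mu$. They are independent because they involve disjoint sets of $F_\tau$. The eigenvalues are read off from the weights of the $F_\tau$.
\end{proof}

\subsection{The limit $\Wt_\lambda$}

Fix a partition $\lambda$. For $n\geq\max(1,|\lambda|+\lambda_1)$, put $\lambda^{(n)}=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. The union of these diagrams is $\lambda^{(\infty)}$. Let $\Phi^{(n)}\colon W_{\lambda^{(n+1)}}\to W_{\lambda^{(n)}}$ be the restriction of $\Phi_\square$, where $\square$ is the box of $\lambda^{(n+1)}$ outside $\lambda^{(n)}$.

\begin{Lemma}\label{lem:stable}
For $T\in\RSSYT(\lambda^{(n+1)})$, the vector $\Phi^{(n)}P_T$ equals $P_{T|_{\lambda^{(n)}}}$ if $T(\square)=0$, and is zero otherwise.
\end{Lemma}

\begin{proof}
By \eqref{eq:rec}, $\Phi_\square F_\tau$ vanishes unless $\square$ is listed last and $T(\square)=0$, in which case it is $F_{\tau^-}$. Since $\square$ has the largest content, $y_\square$ is then the smallest of the $y_b$ for $\prec$. Hence $\alpha(\tau)=\alpha(\tau^-)$.
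\end{proof}

\begin{Definition}
Let $\Wt_\lambda$ be the inverse limit of the $W_{\lambda^{(n)}}$ along the maps $\Phi^{(n)}$, taken degree by degree. For $T\in\Omega(\lambda)$, the \emph{generalized Macdonald function} $\MacD_T\in\Wt_\lambda$ is the element whose $n$-th component is $P_{T|_{\lambda^{(n)}}}$ for all large $n$.
\end{Definition}

A labeling of degree $d$ vanishes beyond the first $d$ boxes of the top row. So for $n\geq|\lambda|+d$, restriction identifies the degree $d$ elements of $\Omega(\lambda)$ with those of $\RSSYT(\lambda^{(n)})$. By Proposition~\ref{prop:sym} and Lemma~\ref{lem:stable}, the $\MacD_T$ therefore form a basis of $\Wt_\lambda$, with $\deg\MacD_T=|T|$.

\subsection{The action of $\sE^+$ on $\Wt_\lambda$}

Multiplication by a symmetric function $f$ in the $X_i$ commutes with the $T_i$ and is compatible with the $\Phi^{(n)}$. It defines an operator $f^\bullet$ on $\Wt_\lambda$.

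\begin{Theorem}\label{thm:action}
The space $\Wt_\lambda$ is a graded $\sE^+$-module in which $P_{r,0}$ acts by $q^rp_r^\bullet$ and $P_{0,\ell}$ acts by \eqref{eq:eigen}. The spectrum of $\Delta=P_{0,1}$ is simple.
\end{Theorem}

\begin{proof}
Let $\sE^+$ act on $W_{\lambda^{(n)}}$ through Theorem~\ref{thm:SV}(b), twisted by the automorphism \eqref{eq:shift} with $a_\ell=\sum_{b\in\lambda^{(n)}}t^{\ell c(b)}$. Then $P_{r,0}$ and $P_{0,\ell}$ act by
\[
q^r\sum_{i=1}^nX_i^r\qquad\text{and}\qquad\sum_{i=1}^n\theta_i^\ell-\sum_{b\in\lambda^{(n)}}t^{\ell c(b)}.
\]
By Lemma~\ref{lem:ses}, $\Phi^{(n)}$ intertwines these generators, so it is a map of graded $\sE^+$-modules. The limit is therefore a graded $\sE^+$-module, and Proposition~\ref{prop:sym} gives \eqref{eq:eigen}.

The coefficient of $t^c$ in the $\Delta$-eigenvalue of $\MacD_T$ determines the multiset of labels on the finite diagonal of content $c$. The labels decrease down that diagonal, so the eigenvalue determines $T$.
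\end{proof}

Let $T_\lambda^{\min}(b)$ be the number of boxes of $\lambda^{(\infty)}$ below $b$. Then $T_\lambda^{\min}\in\Omega(\lambda)$, and $T_\lambda^{\min}\leq T$ pointwise for every $T\in\Omega(\lambda)$.

\begin{Proposition}\label{prop:noniso}
The spectrum of $\Delta$ on $\Wt_\lambda$ determines $\lambda$. Hence the $\Wt_\lambda$ are mutually non-isomorphic, even as ungraded modules.
\end{Proposition}

\begin{proof}
At $q=0$, the eigenvalue of $\MacD_T$ becomes $-\sum_{T(b)>0}t^{c(b)}$. The support of $T$ is a Young diagram, so this sum determines it. The smallest support is that of $T_\lambda^{\min}$, which is the diagram $\lambda$.
\end{proof}

\section{Pieri rule for the generalized Macdonald functions}\label{sec:pieri}

\subsection{The product formula}

\begin{Lemma}\label{lem:er}
For $1\leq r\leq n$,
\[
\epsilon\,e_r(X_1,\dots,X_n)\,\epsilon=t^{\binom r2}\frac{[n]!}{[r]!\,[n-r]!}\,\epsilon\gamma^r\epsilon .
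\]
\end{Lemma}

\begin{proof}
For $k<n$, the relation $X_jT_j^{-1}=t^{-1}T_jX_{j+1}$ gives
\[
X_1\cdots X_k\,\gamma=t^{-k}\,T_{n-1}^{-1}\cdots T_{k+1}^{-1}\,T_k\cdots T_1\,X_1\cdots X_{k+1}.
\]
By induction, $\epsilon\gamma^r=t^{-\binom r2}\epsilon X_1\cdots X_r$. Next, $X_{j+1}=tT_j^{-1}X_jT_j^{-1}$ shows that
\[
\epsilon X_{j_1}\cdots X_{j_r}\epsilon=t^{\sum_k(j_k-k)}\,\epsilon X_1\cdots X_r\epsilon\qquad(j_1<\dots<j_r).
\]
The sum of these powers of $t$ is the Gaussian binomial coefficient.
\end{proof}

For a set $I$ of boxes, put $c(I)=\sum_{a\in I}c(a)$.

\begin{Theorem}\label{thm:pieri}
For $T\in\RSSYT(\mu)$ and $1\leq r\leq n$,
\[
e_r(X_1,\dots,X_n)P_T=\sum_Id_{T,I}\,P_{T+\one_I},\qquad
d_{T,I}=t^{\binom r2+c(I)}\prod_{a\in I,\ b\notin I}\alpha(y_a,y_b)\,\beta(y_b,qy_a),
\]
where $I$ runs over the sets of $r$ boxes with $T+\one_I\in\RSSYT(\mu)$. Every $d_{T,I}$ is non-zero.
\end{Theorem}

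\begin{proof}
If the first $r$ boxes of $\tau$ form the set $I$, then $\gamma^rF_\tau=t^{c(I)}F_{\Psi^r\tau}$, where
\[
\Psi^r\tau=(T+\one_I;b_{r+1},\dots,b_n,b_1,\dots,b_r).
\]
Apply Lemma~\ref{lem:er} to $P_T=\sum\alpha(\tau)F_\tau$ and use \eqref{eq:sym}. Only the sets $I$ in the statement contribute, and the coefficient of $P_{T+\one_I}$ is
\[
\frac{t^{\binom r2+c(I)}}{[r]!\,[n-r]!}\sum_\tau\alpha(\tau)\,\beta(\Psi^r\tau).
\]
By Lemma~\ref{lem:strict}, we may let $\tau$ run over all listings that begin with $I$, standard or not. Two boxes which both lie in $I$, or both lie outside $I$, appear in the same order in $\tau$ and $\Psi^r\tau$, so they contribute $\alpha\beta=\omega$. Thus
\[
\alpha(\tau)\,\beta(\Psi^r\tau)=\prod_{i<j\leq r}\omega(y_i,y_j)\prod_{r<i<j}\omega(y_i,y_j)\prod_{a\in I,\ b\notin I}\alpha(y_a,y_b)\,\beta(y_b,qy_a).
\]
The last product does not depend on $\tau$, and by \eqref{eq:HL} the first two sum to $[r]!\,[n-r]!$. This proves the formula.

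The factors $\beta$ never vanish. If $\alpha(y_a,y_b)=0$ with $a\in I$ and $b\notin I$, then $a$ is immediately to the right of $b$ and $T(a)=T(b)$, by Lemma~\ref{lem:strict}. Then $T+\one_I$ would increase along a row, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $b$ is far enough along the top row, then $y_b\prec y_a\prec qy_a$ for all $a\in I$, so $b$ contributes only factors equal to $1$. Hence Theorem~\ref{thm:pieri} for $\mu=\lambda^{(n)}$ gives the stated formula in every component with $n$ large.
\end{proof}

\begin{Example}
Let $\lambda=(1)$, and write $\MacD_{\nu;0}$ for the function with top row $\nu$ and label $0$ in the second row. The monomials $y_b$ of $T_\lambda^{\min}$ are $q,t,t^2,\dots$ in the top row and $t^{-1}$ in the second row. Therefore
\[
e_1^\bullet\MacD_{(1);0}=\MacD_{(2);0}+t\,\omega(t,q)\,\omega(t,t^{-1})\,\omega(q,qt)\,\MacD_{(1,1);0}
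=\MacD_{(2);0}+\frac{t^3(1-q)}{t-q}\,\MacD_{(1,1);0}.
\]
\end{Example}

\begin{Remark}
The scalar in Lemma~\ref{lem:er} equals $e_r(1,t,\dots,t^{n-1})$. The formula printed in \cite[Theorem~5.7]{BW} has an additional factor $t^{\binom r2}$, which does not affect the case $r=1$ used there for cyclicity. As a check of our exponent, take $\mu=(2)$ and $r=2$. Then $P_{(0,0)}=1$ and $P_{(1,1)}=t^{-2}X_1X_2$, so the coefficient is $t^2$, in agreement with Theorem~\ref{thm:pieri}.
\end{Remark}

\subsection{The standard representation and cyclicity}

Two consequences of the product formula complete the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. For a partition $\nu$, put $n(\nu)=\sum_i(i-1)\nu_i$.

\begin{Corollary}\label{cor:empty}
The module $\Wt_\varnothing$ is the standard representation $\Lambda_{q,t}$, and $\MacD_\nu=t^{-2n(\nu)}P_\nu(x;q^{-1},t)$ for every partition $\nu$.
\end{Corollary}

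\begin{proof}
The module $S_{(n)}$ is trivial. By \eqref{eq:bern}, a polynomial $f\in V_{(n)}$ satisfies $T_if=f$ exactly when $s_if=f$. The connecting maps set the last variable to zero. So $\Wt_\varnothing=\Lambda_{q,t}$ as a vector space, $f^\bullet$ is ordinary multiplication, and $\MacD_\varnothing=1$.

For the labeling $\nu$ we have $y_j=q^{\nu_j}t^{j-1}$, so $y_1\succ y_2\succ\cdots$, and the same holds for $\kappa=\nu+\one_I$. Thus both products in Theorem~\ref{thm:C} run over the pairs $i<j$ with $i\notin I$ and $j\in I$. There are $c(I)-\binom r2$ such pairs, and the coefficient of $\MacD_\kappa$ is
\[
t^{2c(I)}\prod_{\substack{i<j\\ i\notin I,\ j\in I}}
\frac{(1-q^{\nu_j-\nu_i}t^{j-i-1})(1-q^{\kappa_j-\kappa_i}t^{j-i+1})}{(1-q^{\nu_j-\nu_i}t^{j-i})(1-q^{\kappa_j-\kappa_i}t^{j-i})}.
\]
By Macdonald's Pieri rule \cite[Chapter~VI, Section~6]{Mac}, the product here is the coefficient of $P_\kappa(x;q^{-1},t)$ in $e_rP_\nu(x;q^{-1},t)$, and no other terms occur in that expansion. Since $c(I)=n(\kappa)-n(\nu)$, the linear map $\MacD_\nu\mapsto t^{-2n(\nu)}P_\nu(x;q^{-1},t)$ commutes with multiplication by every $e_r$. It fixes $1$, so it is the identity. Now \eqref{eq:eigen} shows that the $P_{0,\ell}$ act as in the standard representation.
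\end{proof}

\begin{Corollary}\label{cor:cyclic}
The $\sE^+$-module $\Wt_\lambda$ is generated by $\MacD_{T_\lambda^{\min}}$.
\end{Corollary}

\begin{proof}
Let $M$ be the submodule generated by this vector. We show that $\MacD_T\in M$ by induction on $|T|$. Suppose $T\neq T_\lambda^{\min}$. Among the finitely many boxes where $T>T_\lambda^{\min}$, choose a box $b$ with no other such box to its right or below it. Then $T-\one_b\in\Omega(\lambda)$, so $M$ contains $q^{-1}P_{1,0}\MacD_{T-\one_b}=e_1^\bullet\MacD_{T-\one_b}$. By Theorem~\ref{thm:C}, $\MacD_T$ occurs in this vector with a non-zero coefficient. Since $M$ is stable under $\Delta$, which is diagonal with simple spectrum, $\MacD_T\in M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} Bechtloff Weising M., Murnaghan-type representations for the positive elliptic Hall algebra, \emph{SIGMA} \textbf{22} (2026), 076, 50 pages, arXiv:2405.00756.

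\bibitem{BS} Burban I., Schiffmann O., On the Hall algebra of an elliptic curve,~I, \emph{Duke Math. J.} \textbf{161} (2012), 1171--1231.

\bibitem{Ch} Cherednik I., \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser., Vol.~319, Cambridge University Press, 2005.

\bibitem{DG} Dunkl C.F., Griffeth S., Generalized Jack polynomials and the representation theory of rational Cherednik algebras, \emph{Selecta Math. (N.S.)} \textbf{16} (2010), 791--818, arXiv:1002.4607.

\bibitem{DL} Dunkl C.F., Luque J.-G., Vector valued Macdonald polynomials, \emph{S\'em. Lothar. Combin.} \textbf{66} (2012), B66b, arXiv:1106.0875.

\bibitem{FFJMM} Feigin B., Feigin E., Jimbo M., Miwa T., Mukhin E., Quantum continuous $\mathfrak{gl}_\infty$: semi-infinite construction of representations, \emph{Kyoto J. Math.} \textbf{51} (2011), 337--364, arXiv:1002.3100.

\bibitem{GGS} Gonz\'alez N., Gorsky E., Simental J., Calibrated representations of the double Dyck path algebra, arXiv:2311.17653.

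\bibitem{Hoe} Hoefsmit P.N., \emph{Representations of Hecke algebras of finite groups with BN-pairs of classical type}, Ph.D. thesis, University of British Columbia, 1974.

\bibitem{IW} Ion B., Wu D., The stable limit DAHA and the double Dyck path algebra, arXiv:2011.12189.

\bibitem{Knop} Knop F., Symmetric and non-symmetric quantum Capelli polynomials, \emph{Comment. Math. Helv.} \textbf{72} (1997), 84--100, arXiv:q-alg/9603028.

\bibitem{Mac} Macdonald I.G., \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mathas} Mathas A., \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Univ. Lecture Ser., Vol.~15, American Mathematical Society, 1999.

\bibitem{Sahi} Sahi S., Interpolation, integrality, and a generalization of Macdonald's polynomials, \emph{Int. Math. Res. Not.} (1996), 457--471.

\bibitem{SV1} Schiffmann O., Vasserot E., The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials, \emph{Compos. Math.} \textbf{147} (2011), 188--234.

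\bibitem{SV2} Schiffmann O., Vasserot E., The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb{A}^2$, \emph{Duke Math. J.} \textbf{162} (2013), 279--366, arXiv:0905.2555.

\bibitem{Su} Suzuki T., Cylindrical combinatorics and representations of Cherednik algebras of type~A, arXiv:math/0610029.

\bibitem{SuV} Suzuki T., Vazirani M., Tableaux on periodic skew diagrams and irreducible representations of the double affine Hecke algebra of type~A, \emph{Int. Math. Res. Not.} (2005), 1621--1656, arXiv:math/0406617.

\end{thebibliography}

\end{document}
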